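# Distance to the nearest coordinate plane: the Goreinov–Tyrtyshnikov–Zamarashkin bound for generic subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an $m$-dimensional subspace $W$ of $\mathbf R^p$ or $\mathbf C^p$, let $\tau(W)$ be the squared secant of the largest principal angle between $W$ and the nearest coordinate $m$-plane. Goreinov, Tyrtyshnikov and Zamarashkin proved in 1997 that $\tau(W)\le m(p-m)+1$, and conjectured that $\tau(W)\le p$ in the real case. We prove the conjecture for asymptotically almost all subspaces, uniformly in $m$, and find the exact asymptotics
$$\tau(W)\sim \frac{\beta\, m(p-m)}{2\log\binom pm},$$
where $\beta=1$ over $\mathbf R$ and $\beta=2$ over $\mathbf C$. Much less randomness suffices for the right order of magnitude: inside *every* subspace of dimension $m+d$, with $d\le m$, most $m$-planes satisfy $\tau=O(pm/d)$. We also prove, for *every* real subspace and with the sharp constant, the form of the conjecture that involves one prescribed direction. The full real conjecture remains open.

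## 1. Introduction

This paper concerns the position of a subspace $W\in{\rm Gr}_m(\mathbf F^p)$, where $\mathbf F=\mathbf R$ or $\mathbf C$, relative to the coordinate $m$-planes $\mathbf F^J$. Let $U$ be a $p\times m$ matrix whose columns are an orthonormal basis of $W$, and let $U_J$ consist of the rows indexed by $J$. The singular values of $U_J$ are the cosines of the principal angles between $W$ and $\mathbf F^J$. We study
$$\tau(W):=\min_{|J|=m}\|U_J^{-1}\|^2=\min_{|J|=m}\sec^2\phi_{\max}(W,\mathbf F^J). \tag{1.1}$$

Groisser, Jung and Schwartzman [9] met the coordinate planes while studying uniqueness of minimal scaling-rotation curves, and asked how far, in geodesic distance, a subspace can be from all of them. Their half-angle relation also gives (1.1) a meaning in their setting. If $R\in SO(p)$ is the involution with $(-1)$-eigenspace $W$, and $I_\sigma$ is the sign-change matrix with $(-1)$-eigenspace $\mathbf R^J$, then the nonzero rotation angles of $RI_\sigma$ are twice the nonzero principal angles. Minimal geodesics from the identity fail to be unique exactly when some rotation angle equals $\pi$. Thus $2\arcsin\tau(W)^{-1/2}$ is the widest margin by which a sign-change of the same level can avoid this failure. We treat this margin, rather than the geodesic distance.

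The same quantity controls the error of skeleton approximation, column subset selection and empirical interpolation. Goreinov, Tyrtyshnikov and Zamarashkin [8] showed that a submatrix of maximal volume gives
$$\tau(W)\le m(p-m)+1, \tag{1.2}$$
and conjectured that $\tau(W)\le p$ for all real $W$. We call this the *GTZ conjecture*. Nesterenko [15] constructed subspaces with $\tau=p$ for every $0<m<p$, and proved the case $(m,p)=(2,4)$ in [14]. Sengupta and Pautov [18] proved the case $m=2$. According to Sun's recent account [20], the conjecture is open for $3\le m\le p-3$, and the published refinements of (1.2) still have order $m(p-m)$. Over $\mathbf C$ the bound $\tau\le p$ fails, even up to a constant factor [16].

For $m$ proportional to $p$, we know of no earlier bound of order $p$ even for a random subspace. The difficulty is that the index sets satisfying $\|U_J^{-1}\|^2\le p$ then form an exponentially small fraction of all index sets (Remark 5.1). We prove three results.

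- Theorem 3.1 determines $\tau(W)$ asymptotically for a uniformly random $W$, for all $m$ and over both fields. In particular, almost all subspaces satisfy the GTZ bound.
- Theorem 3.3 lets $W$ be random only inside an arbitrary subspace of dimension $m+d$. It interpolates between the order $pm$ of (1.2), at $d=1$, and the conjectured order $p$, at $d=m$.
- Theorem 3.5 involves no randomness. It extends the width-length inequality for networks [5, 11] to all real subspaces, and yields a sharp one-direction form of the conjecture.

We do not prove the GTZ conjecture for all real subspaces.

The first two results come from a change of measure that adds $tI$ to the Gram matrix of a square Gaussian matrix. Its conditional expectations are explicit, which makes a second-moment argument possible. Shifting eigenvalues is a familiar way to compute the law of a least singular value; see [6]. Removing the remaining variance by conditioning follows the idea of Robinson and Wormald [17]. Theorem 3.3 also uses volume sampling [1, 4] and a greedy deletion of rows in the spirit of [3]. The opposite extremal problem, concerning the worst-conditioned square submatrix of a Gaussian matrix, was treated by Shmalo [19].

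Section 2 fixes notation. Section 3 states the results and gives the short proofs. Section 4 develops the change of measure, and Sections 5–7 contain the remaining proofs.

## 2. Notational preliminaries

Let $\beta=\dim_{\mathbf R}\mathbf F$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, $J'$ for the complement of $J$, and $P_E$ for orthogonal projection onto $E$. Inside matrix expressions, a scalar $t$ means $tI$. A singular matrix has inverse norm $\infty$.

If the columns of a $p\times m$ matrix $X$ are any basis of $W$, then
$$\|U_J^{-1}\|^2=\sup_{0\ne x\in W}\frac{\|x\|^2}{\|x_J\|^2}=1+\|X_{J'}X_J^{-1}\|^2. \tag{2.1}$$
Passing to orthogonal complements preserves the nonzero principal angles, so
$$\tau(W^\perp)=\tau(W). \tag{2.2}$$

A *Gaussian matrix* has independent standard $\mathbf F$-Gaussian entries, normalized by $\mathbb E|x|^2=1$. We use the following standard facts [2, 7, 12, 21]. Here $X$ is a $j\times N$ Gaussian matrix with $j\le N$.

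**(G1)** The matrix $XX^*$ has the Wishart density
$$w_{j,N}(\Gamma)=c\,(\det\Gamma)^{a}e^{-\beta\,{\rm tr}\,\Gamma/2}\,\mathbf 1_{\Gamma\succ0},\qquad a=\tfrac\beta2(N-j+1)-1.$$
If $j\le N-2$, then $\mathbb E\,{\rm tr}(XX^*)^{-1}\le j/(N-j-1)$.

**(G2)** As $N\to\infty$, we have $\|X\|\le3\sqrt N$ with probability tending to 1, and $\|X\|=(1+o_P(1))\sqrt N$ if $j=o(N)$. For every $\kappa$ there is an $M$ with $\mathbb P(\|X\|>M\sqrt N)\le e^{-\kappa N}$.

**(G3)** If $j/N\to y\in(0,1)$, the spectral distribution of $XX^*/N$ converges in probability to the Marchenko–Pastur law. This law is supported in $(0,\infty)$, and its second inverse moment is $(1-y)^{-3}$.

**(G4)** For a Gaussian matrix $G$ of any shape and fixed $B,C$,
$$\mathbb E\|BGC\|\le\sqrt2\,(\|B\|\|C\|_F+\|B\|_F\|C\|).$$
The real case is [10, Proposition 10.1]. For the complex case, diagonalize $B,C$ and separate real and imaginary parts.

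**(G5)** If $W$ is uniformly distributed and $m\le p/2$, then $H=U_J^*U_J$, for a uniformly random orthonormal basis $U$ of $W$, has density proportional to
$$(\det H)^{\beta/2-1}\det(I-H)^{\beta(p-2m+1)/2-1},\qquad 0\prec H\prec I.$$

## 3. Distance to the nearest coordinate plane

In this section we state the main results. Their proofs are deferred, apart from the deductions of the corollaries.

### 3.1. Generic subspaces

**Theorem 3.1.** *Let $W$ be uniformly distributed in ${\rm Gr}_m(\mathbf F^p)$. For every $\varepsilon>0$,*
$$\lim_{p\to\infty}\ \max_{0<m<p}\ \mathbb P\left(\left|\frac{2\log\binom pm}{\beta\,m(p-m)}\,\tau(W)-1\right|>\varepsilon\right)=0 .$$

So, for almost every subspace, the truth is the bound (1.2) divided by $2/\beta$ times the logarithm of the number of coordinate planes.

**Corollary 3.2.** *With probability tending to 1 as $p\to\infty$, uniformly in $m$, we have $\tau(W)<0.181\,p$ over $\mathbf R$ and $\tau(W)<0.361\,p$ over $\mathbf C$. In particular, the GTZ bound holds for asymptotically almost all subspaces.*

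**Proof.** Let $h(x)=-x\log x-(1-x)\log(1-x)$. By Stirling's formula, $\log\binom pm\sim p\,h(m/p)$ uniformly in $m$. Also $h(x)\ge4(\log2)\,x(1-x)$. Hence $\tau(W)\le(\beta/(8\log 2)+o_P(1))\,p$, and $1/(8\log2)=0.1803\ldots$ ∎

### 3.2. Generic planes inside an arbitrary subspace

**Theorem 3.3.** *For every $\eta>0$ there is a constant $C_\eta$ with the following property. Let $1\le d\le m$, let $V\subset\mathbf F^p$ be any subspace with $\dim V\ge m+d$, and let $W$ be uniformly distributed in ${\rm Gr}_m(V)$. Then*
$$\mathbb P\left(\tau(W)>C_\eta\,\frac{pm}{d}\right)\le\eta .$$

No incoherence or other hypothesis is placed on $V$. If $d$ is a fixed fraction of $m$, the bound has the conjectured order $p$. By Theorem 3.1, this order cannot be improved when $V=\mathbf F^p$ and $m=d=p/2$.

**Corollary 3.4.** *Let $1\le d\le\min\{m,p-m\}$. Let $W$ be spanned by an arbitrary subspace $W_0$ of dimension $m-d$ together with $d$ independent Gaussian vectors. Then $\tau(W)\le C_\eta\,p(p-m)/d$ with probability at least $1-\eta$.*

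**Proof.** The space $W^\perp$ is uniformly distributed in ${\rm Gr}_{p-m}(W_0^\perp)$. Apply Theorem 3.3 and (2.2). ∎

### 3.3. Arbitrary real subspaces, one direction at a time

Let $\mathcal A\subset\mathbf R^p$ be an affine subspace not containing $0$, and put
$$\mathcal A^*=\{c:\langle c,x\rangle=1\text{ for all }x\in\mathcal A\}.$$
Call $x\in\mathcal A$ *basic* if no other point of $\mathcal A$ has support contained in that of $x$. There are finitely many basic points. Basic points of $\mathcal A^*$ are defined in the same way.

**Theorem 3.5.** *For every $q\ge1$ and all nonnegative weights $w_j,l_j$,*
$$\Big(\min_{x\ {\rm basic\ in}\ \mathcal A}\sum_j w_j|x_j|^q\Big)\Big(\min_{c\ {\rm basic\ in}\ \mathcal A^*}\sum_j l_j|c_j|^q\Big)\le\sum_j w_jl_j .$$

In a two-terminal network, take $\mathcal A$ to consist of the gradients of potentials with unit drop between the terminals. The basic points of $\mathcal A$ and $\mathcal A^*$ are then the minimal cuts and the paths, and we recover the width-length inequality [5, 11].

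**Corollary 3.6.** *Let $U$ be a real $p\times m$ matrix with orthonormal columns, and let $u\in\mathbf R^m$ be a unit vector. There exist an invertible submatrix $U_J$, and a unit vector $\nu$ orthogonal to $m-1$ independent rows of $U$, such that*
$$\|U_J^{-T}u\|^2\le p\,\langle u,\nu\rangle^2 .$$

**Proof.** Take $\mathcal A=\{Uz:\langle u,z\rangle=1\}$, so that $\mathcal A^*=\{c:U^Tc=u\}$. The basic points of $\mathcal A$ are the vectors $U\nu/\langle u,\nu\rangle$, with $\nu$ as stated and $\langle u,\nu\rangle\neq0$. Those of $\mathcal A^*$ are the vectors $U_J^{-T}u$, extended by zeros. Apply Theorem 3.5 with $q=2$ and unit weights. ∎

Equality holds when $m=1$ and the entries of $U$ are equal.

**Remark 3.7.** Corollary 3.6 is what the GTZ conjecture predicts for matrices in which nearly all rows coincide. Indeed, let $\xi,\xi^*$ be the two minima in its proof, and suppose that $\xi\xi^*>p$. Choose $s$ and a rational $\varepsilon\in(0,1)$ with $((1-\varepsilon)\xi^*)^{-1}<s^2<\xi/p$. Form a matrix $X$ in which a fraction $1-\varepsilon$ of the rows equal $su^T$, and each row of $U$ fills a fraction $\varepsilon/p$. The conjecture would give $m$ rows with
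$$X_J^TX_J\succeq(1-\varepsilon)s^2uu^T+(\varepsilon/p)I.$$
If $su^T$ is not among these rows, then $(1-\varepsilon)s^2\xi^*\le1$. If it is, testing on the normal to the other $m-1$ rows gives $s^2\ge\xi/p$. Both are contradictions.

**Remark 3.8.** Theorem 3.5 is false over $\mathbf C$. With $\omega=e^{2\pi i/3}$, let $\mathcal A=\{(1+b\omega^j)_{j=0}^2:b\in\mathbf C\}$. For $q=2$ and unit weights the two minima are $6$ and $2/3$, whose product is $4>3$.

## 4. Shifted Wishart distributions

Fix $t>0$. With $w=w_{j,N}$ and $a$ as in (G1), define
$$L_{j,N}(\Gamma)=\frac{w(\Gamma-t)}{w(\Gamma)}=e^{\beta jt/2}\det(I-t\Gamma^{-1})^{a}\,\mathbf 1_{\Gamma\succ t},\qquad L_{0,N}=1 .$$
If $\Gamma$ has density $w$, then
$$\mathbb E[L_{j,N}(\Gamma)f(\Gamma)]=\mathbb Ef(\Gamma+t). \tag{4.1}$$
Put $\rho_{j,N}=\mathbb EL_{j,N}(\Gamma)^2$. When $j<N$ we have $a\ge0$, and therefore
$$L_{j,N}\le e^{\beta jt/2},\qquad\rho_{j,N}\le e^{\beta jt/2}. \tag{4.2}$$

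For an $m\times m$ matrix $X$, set $Y(X)=L_{m,m}(XX^*)$. This depends only on the singular values of $X$, and it vanishes unless they all exceed $\sqrt t$. For Gaussian $X$, the *tilted measure* $Y\,d\mathbb P$ is a probability measure. Under it, both $XX^*$ and $X^*X$ are distributed as a Wishart matrix plus $t$.

**Lemma 4.1.** *(i) If $X$ is $m\times m$ Gaussian and $I$ is a set of $j$ rows, then $\mathbb E[Y(X)\mid X_I]=L_{j,m}(X_IX_I^*)$. The corresponding statement holds for columns.*

*(ii) If $X$ is $p\times m$ Gaussian, $S=X^*X$ and $|J|=m$, then $\mathbb E[Y(X_J)\mid S]=L_{m,p}(S)$.*

**Proof.** (i) Under the tilted measure, the principal block $X_IX_I^*$ of $XX^*$ has density $w_{j,m}(\cdot-t)$. This identifies the conditional expectation given $X_IX_I^*$. The conditional expectation given $X_I$ is invariant under right multiplication by orthogonal or unitary matrices, so it depends only on $X_IX_I^*$.

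(ii) Tilting by $Y(X_J)$ adds $t$ to $X_J^*X_J$ and leaves $X_{J'}$ Gaussian and independent. Hence it gives $S$ the density $w_{m,p}(\cdot-t)$. ∎

The important feature of the next lemma is that its limit depends on $(j,N)$ only through the ratio $j/N$.

**Lemma 4.2.** *Let $N\to\infty$, with $j\ge1$ and $t$ depending on $N$, and with $j/N\to y\in[0,1)$. Assume one of the following:*

*(a) $t\to t_0<\infty$; in this case put $v=\beta t_0^2y/(2(1-y)^2)$.*

*(b) $y=0$ and $t^2j/N\to0$; in this case put $v=0$.*

*Then $L=L_{j,N}(\Gamma)$ satisfies $\mathbb EL^2\to e^{v}$ and $\mathbb EL^3\to e^{3v}$. Moreover $\mathbb P(L<\zeta)\le C\zeta+o(1)$, with $C$ independent of $\zeta>0$.*

**Proof.** We first show that for every $\kappa>0$ there is a $c>0$ such that, for large $N$,
$$\mathbb P(\lambda_{\min}(\Gamma)<2cN)\le2e^{-\kappa N}. \tag{4.3}$$
Write $\Gamma=XX^*$ and choose $M\ge1$ as in (G2). Suppose that $\|X\|\le M\sqrt N$ and $\lambda_{\min}(\Gamma)<\gamma^2N$, where $\gamma\le1$. Then some point $u$ of a fixed $(\gamma/M)$-net of the unit sphere of $\mathbf F^j$ satisfies $\|X^*u\|\le2\gamma\sqrt N$. The net can be taken to have at most $(3M/\gamma)^{\beta j}$ points. Each of them satisfies this inequality with probability at most $(C_0\gamma)^{\beta N}$, for an absolute constant $C_0$. The union bound is at most $(3MC_0)^{\beta N}\gamma^{\beta(N-j)}$. Since $y<1$, a small $\gamma$ gives (4.3).

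In both cases $jt=O(N)$ and $t=o(N)$. Fix $\kappa$ with $\beta jt\le(\kappa-1)N$, and a corresponding small $c$. Let $r\in\{2,3\}$. By (4.1)–(4.3), the region $\lambda_{\min}(\Gamma)<cN+rt$ contributes at most
$$e^{\beta jt}\,\mathbb P(\lambda_{\min}(\Gamma)<2cN)=o(1)$$
to $\mathbb EL^r$.

On the remaining region substitute $\Gamma=A+rt$, so that $A\succeq cN$. Then
$$w(\Gamma)L(\Gamma)^r=w(A)D(A),\qquad D(A)=\left[\frac{\det(A+(r-1)t)^r}{\det A\,\det(A+rt)^{r-1}}\right]^a .$$
Since $r\log(1+(r-1)x)-(r-1)\log(1+rx)=\binom r2x^2+O(x^3)$, we have, uniformly on this region,
$$\log D(A)=(1+o(1))\tbinom r2\,a\,t^2\,{\rm tr}A^{-2}=O(t^2j/N).$$
If $y=0$, this tends to $0$. If $y>0$, it is bounded, and (G3) gives $a\,{\rm tr}A^{-2}\to\beta y/(2(1-y)^2)$ in probability under $w$. The region has $w$-probability tending to 1, so bounded convergence gives $\mathbb EL^r\to e^{\binom r2v}$.

Finally, for $\Gamma\succeq cN$ and large $N$,
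$$\frac{w(\Gamma)}{L(\Gamma)}=w(\Gamma+t)\det(I-t^2\Gamma^{-2})^{-a}\le C\,w(\Gamma+t).$$
Thus $\mathbb E[L^{-1};\,\Gamma\succeq cN]\le C$. Markov's inequality and (4.3) complete the proof. ∎

**Lemma 4.3.** *Let $X$ be $m\times m$ Gaussian. Under the tilted measure:*

*(i) $\|X^{-1}\|^2\le1/t$ and $\mathbb E\|X^{-1}\|_F^2\le(\sqrt m+2)/t+\sqrt m$.*

*(ii) If $t$ is bounded away from $0$ and $mt\to\infty$, then $\log Y=(\beta/2+o_P(1))\,mt$.*

**Proof.** Write $XX^*=\Gamma+t$, where $\Gamma$ has density $w_{m,m}$. The first bound is immediate. Let $s=\lfloor\sqrt m\rfloor+2$. If $s\ge m$, the second bound is trivial. Otherwise let $A$ be the leading principal block of $\Gamma$ of size $m-s$. By (G1), $\mathbb E\,{\rm tr}A^{-1}\le\sqrt m$. By interlacing, the $m-s$ largest eigenvalues of $\Gamma$ dominate those of $A$. Hence ${\rm tr}(\Gamma+t)^{-1}\le s/t+{\rm tr}A^{-1}$, which proves (i).

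For (ii), observe that
$$\log Y=\beta mt/2+(1-\beta/2)\log\det(I+t\Gamma^{-1}).$$
If $m$ is bounded, the last logarithm is $O_P(\log t)=o_P(t)$. Suppose instead that $m\to\infty$. Each diagonal entry of $\Gamma^{-1}$ is distributed as $|g|^{-2}$, with $g$ a Gaussian scalar, so a union bound gives ${\rm tr}\,\Gamma^{-1}=O_P(m^4)$. Interlacing now gives
$$\log\det(I+t\Gamma^{-1})\le s\log(1+t\,{\rm tr}\,\Gamma^{-1})+t\,{\rm tr}A^{-1}=O_P\big(\sqrt m\,(\log m+t)\big)=o_P(mt).$$
Passing to subsequences reduces the general case to these two. ∎

## 5. Proofs of the genericity results, part I: Theorem 3.1

By (2.2) we may assume $m\le p/2$. It suffices to treat a sequence along which $p\to\infty$ and $m/p\to\alpha\in[0,\tfrac12]$. Write $\mathcal N=\binom pm$, and fix $\varepsilon\in(0,1)$.

### 5.1. The lower bound

Fix $J$ and $x\in(0,1)$. On the region $H\succ x$, substitute $H=x+(1-x)H'$ in (G5). The Jacobian is $(1-x)^{m+\beta m(m-1)/2}$, and $\det(I-H)=(1-x)^m\det(I-H')$. Also $\det H\ge\det H'$, and this determinant has a nonpositive exponent in (G5). Collecting the powers of $1-x$ gives
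$$\mathbb P(\|U_J^{-1}\|^2\le1/x)\le(1-x)^{\beta m(p-m)/2}\le e^{-\beta m(p-m)x/2}. \tag{5.1}$$
A union bound over $J$ yields
$$\mathbb P\left(\tau(W)\le\frac{\beta m(p-m)}{2(1+\varepsilon)\log\mathcal N}\right)\le\mathcal N^{-\varepsilon}\to0 .$$

**Remark 5.1.** Taking $x=1/p$ in (5.1), the expected fraction of index sets satisfying the GTZ bound is at most $e^{-\beta m(p-m)/(2p)}$.

### 5.2. A weighted count of good index sets

Let $W$ be the column space of a $p\times m$ Gaussian matrix $X$. Put
$$t=\frac{2(1-\varepsilon)\log\mathcal N}{\beta m},\qquad\text{so that}\qquad e^{\beta mt/2}=\mathcal N^{1-\varepsilon}.$$
Then $t$ is bounded away from $0$, and $mt\to\infty$. Write $Y_J=Y(X_J)$, and let $E_J$ be the event
$$Y_J\le\mathcal N^{1-\varepsilon/2}\qquad\text{and}\qquad\|X_{J'}X_J^{-1}\|^2\le(1+\varepsilon)\frac{p-m}{t}.$$
Define
$$Z=\frac1{\mathcal N}\sum_{|J|=m}Y_J\mathbf 1_{E_J}.$$
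If $Z>0$, then (2.1) gives $\tau(W)\le1+(1+\varepsilon)(p-m)/t$. Since $(p-m)/t\to\infty$ and $\varepsilon$ is arbitrary, it remains to show that $\mathbb P(Z>0)\to1$.

We claim first that $\mathbb EZ\to1$. Equivalently, $E_J$ has probability tending to 1 under the measure tilted by $Y_J$. For the first condition in $E_J$, this is Lemma 4.3(ii).

For the second condition, fix $\gamma>0$. Let $F$ be spanned by the left singular vectors of $X_J^{-1}$ whose singular values exceed $\gamma/\sqrt t$. Then
$$\dim F\le\min\{m,\ t\gamma^{-2}\|X_J^{-1}\|_F^2\}=o_P(p).$$
Here we use the first bound if $\alpha=0$. If $\alpha>0$, then $t$ is bounded and we use Lemma 4.3(i). The matrix $X_{J'}$ is Gaussian and independent of $X_J$. So (G2) shows that, with probability tending to 1,
$$\|X_{J'}X_J^{-1}\|\le\frac{\|X_{J'}P_F\|+\gamma\|X_{J'}\|}{\sqrt t}\le(1+4\gamma)\sqrt{\frac{p-m}t}.$$
A small $\gamma$ proves the claim.

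Next, let $h_j$ be the probability that two independent uniform $m$-subsets have exactly $j$ common elements. If $|J\cap K|=j<m$, then $Y_J$ and $Y_K$ are conditionally independent given $X_{J\cap K}$. By Lemma 4.1(i), $\mathbb EY_JY_K=\rho_{j,m}$. The terms with $J=K$ contribute at most $\mathcal N^{-\varepsilon/2}$ to $\mathbb EZ^2$. Hence
$$\mathbb EZ^2\le\sum_{j<m}h_j\,\rho_{j,m}+o(1). \tag{5.2}$$

### 5.3. The case $\alpha=0$

Put $\theta=m/p$. We have $e^{\beta t/2}\le(e/\theta)^{1-\varepsilon}$, and $h_j\le\binom mj\theta^j\le(em\theta/j)^j$ for $j\geq1$. If $\theta^{\varepsilon/2}m\le j<m$, then (4.2) gives
$$h_j\rho_{j,m}\le(e^2\theta^{\varepsilon/2})^j,$$
and the sum of these terms tends to $0$.

If instead $1\le j<\theta^{\varepsilon/2}m$, then $m\to\infty$, and $t^2j/m\to0$ because $t=O(\log(1/\theta))$. By Lemma 4.2(b), $\rho_{j,m}\to1$ uniformly over this range. Also $\rho_{0,m}=1$.

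Thus $\mathbb EZ^2\le1+o(1)$. Together with $\mathbb EZ\to1$, this shows that $Z\to1$ in probability.

### 5.4. The case $\alpha>0$

Now $t$ converges to some $t_0<\infty$. Put $v=\beta t_0^2\alpha/(2(1-\alpha)^2)$.

Choose $\delta\in(0,\frac12)$ so small that, for large $p$, at most $\mathcal N^{\varepsilon/2}$ sets $K$ satisfy $|J\setminus K|<\delta m$. This is possible because their number is at most $e^{2ph(\delta)}$, whereas $\log\mathcal N\sim ph(\alpha)$. By (4.2), the terms $j>(1-\delta)m$ contribute at most
$$\mathcal N^{\varepsilon/2-1}\,\mathcal N^{1-\varepsilon}=o(1)$$
to (5.2).

By Lemma 4.2(a), applied along subsequences, the numbers $\rho_{j,m}$ with $j\le(1-\delta)m$ are uniformly bounded, and they tend to $e^v$ when $j/m\to\alpha$. Under the weights $h_j$, the ratio $j/m$ converges in probability to $\alpha$. Therefore
$$\limsup\mathbb EZ^2\le e^v. \tag{5.3}$$

Although $e^v>1$, all of this variance is explained by $S=X^*X$. Let $L=L_{m,p}(S)$. The ratio $m/p$ also tends to $\alpha$, so Lemma 4.2 gives
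$$\mathbb EL^2\to e^v,\qquad\mathbb EL^3=O(1).$$
By Lemma 4.1(ii), the random variable $\Delta=L-\mathbb E[Z\mid S]$ satisfies $0\le\Delta\le L$, and $\mathbb E\Delta=1-\mathbb EZ\to0$. By the Cauchy–Schwarz inequality,
$$0\le\mathbb EL^2-\mathbb E[ZL]=\mathbb E[L\Delta]\le(\mathbb EL^3)^{1/2}(\mathbb E\Delta)^{1/2}\to0 .$$
Combining this with (5.3), we obtain $\mathbb E(Z-L)^2\to0$. For every $\zeta>0$, the last assertion of Lemma 4.2 now gives
$$\mathbb P(Z=0)\le\mathbb P(L<\zeta)+\zeta^{-2}\,\mathbb E(Z-L)^2\le C\zeta+o(1).$$
Hence $\mathbb P(Z>0)\to1$, and Theorem 3.1 is proved. ∎

## 6. Proofs of the genericity results, part II: Theorem 3.3

By conditioning on a uniformly random $(m+d)$-dimensional subspace of $V$, we may assume that $\dim V=n:=m+d$. For bounded $d$ the theorem follows from (1.2), which holds over both fields. So we may assume $d\ge d_0(\eta)$. In this section $o(1)$ refers to $d\to\infty$, uniformly in all other data.

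Let $A$ be a $p\times n$ matrix whose columns are an orthonormal basis of $V$. Let $G$ be a $d\times n$ Gaussian matrix, and realize $W$ as $A(\ker G)$. For a set $J$ of independent rows of $A$, write
$$M_J=(A_JA_J^*)^{-1},\qquad\mathcal K_J=\ker A_J,\qquad b=8pm/d .$$

We first construct many well-conditioned index sets whose kernels are far apart.

**Lemma 6.1.** *Let $d\ge2$ and $\ell=\lfloor d/2\rfloor$. There is a probability distribution on sets $J$ of $m$ independent rows of $A$ with these properties:*

*(i) Always ${\rm tr}\,M_J\le b$ and $\|M_J\|\le b\sqrt{2/d}$.*

*(ii) For independent samples $J,\tilde J$, the cosines $c_1,\dots,c_d$ of the principal angles between $\mathcal K_J$ and $\mathcal K_{\tilde J}$ satisfy $\sum_i(1-c_i)\ge d/24$, except with probability at most $2(0.9)^\ell$.*

**Proof.** Put $k=n-\ell$. Choose a $k$-set $T$ with probability $\det(A_TA_T^*)/\binom nk$; these numbers sum to 1 by the Cauchy–Binet formula. The product $\det(A_TA_T^*)\,{\rm tr}M_T$ is the sum of the Gram determinants of the $(k-1)$-subsets of $T$. Therefore
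$$\mathbb E\,{\rm tr}M_T\le(p-k+1)\frac{\binom n{k-1}}{\binom nk}\le\frac{pn}{\ell+1}\le\frac b2. \tag{6.1}$$

Let $\xi_T\in\bigwedge^k\mathbf F^n$ be a unit vector representing $\mathcal K_T^\perp$. The identity $\bigwedge^k(A^*A)=I$ says that $\mathbb E\,\xi_T\xi_T^*=I/\binom nk$. By Hodge duality, the corresponding identity holds in $\bigwedge^\ell\mathbf F^n$ for $\mathcal K_T$. Thus, for any Hermitian $H$, the determinant of the compression of $H$ to $\mathcal K_T$ has expectation ${\rm tr}(\bigwedge^\ell H)/\binom n\ell$.

Take $H=I+P_F$, where $F$ is a fixed $d$-dimensional subspace. Since $2^x\le1+x$ on $[0,1]$, Maclaurin's inequality gives
$$\mathbb E\,2^{{\rm tr}(P_FP_{\mathcal K_T})}\le(1+d/n)^\ell\le(3/2)^\ell .$$
As $(3/2)\,2^{-3/4}<0.9$, it follows that
$$\mathbb P\big({\rm tr}(P_FP_{\mathcal K_T})\ge3\ell/4\big)\le(0.9)^\ell. \tag{6.2}$$
Now condition on ${\rm tr}M_T\le b$. By (6.1) this event has probability at least $1/2$, so the bound (6.2) at most doubles.

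Next we delete $d-\ell$ indices from $T$, one at a time, to obtain $J$. Deleting $i$ replaces the current inverse Gram matrix $M$, up to a zero row and column, by
$$M-Me_ie_i^*M/M_{ii}\preceq M.$$
We choose $i$ to maximize the decrease in trace. That decrease is
$$\max_i\frac{(M^2)_{ii}}{M_{ii}}\ge\frac{{\rm tr}M^2}{{\rm tr}M}\ge\frac{\|M_J\|^2}{b}.$$
There are at least $d/2$ steps, and the total decrease is at most $b$. This proves (i).

For (ii), note that $\mathcal K_T$ has codimension $d-\ell$ in $\mathcal K_J$. Apply the conditioned form of (6.2) with $F=\mathcal K_{\tilde J}$. Outside the exceptional event,
$$\sum_ic_i^2={\rm tr}(P_{\mathcal K_J}P_{\mathcal K_{\tilde J}})\le3\ell/4+(d-\ell).$$
Hence $\sum_i(1-c_i)\ge\frac12\sum_i(1-c_i^2)\ge\ell/8\ge d/24$. ∎

**Proof of Theorem 3.3.** Put $\delta=1/48$. Fix $t\in(0,1/400]$ so small that $e^{t^2/\delta^2}-1\le\eta/10$.

Let $Q_J$ be an $n\times d$ matrix whose columns are an orthonormal basis of $\mathcal K_J$. Then $GQ_J$ is a $d\times d$ Gaussian matrix. With $Y$ defined for matrices of this size, set
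$$f=Y\mathbf 1_{\{Y\le e^{\beta dt}\}},\qquad Z=\mathbb E_J\,f(GQ_J),$$
where $\mathbb E_J$ averages over the distribution in Lemma 6.1. By Lemma 4.3(ii), $\mathbb EZ=1-o(1)$. Also $\mathbb Ef^2\le e^{\beta dt}$.

To estimate $\mathbb EZ^2$, consider a non-exceptional pair $J,\tilde J$. Since $f$ depends only on singular values, we may choose the two bases to consist of principal vectors. The $i$th columns of $GQ_J$ and $GQ_{\tilde J}$ then have correlation $c_i$, and different pairs of columns are independent. Thus
$$\mathbb E[f(GQ_J)f(GQ_{\tilde J})]=\langle f,(T_{c_1}\otimes\cdots\otimes T_{c_d})f\rangle ,$$
where $T_c$ is the Ornstein–Uhlenbeck operator on functions of one column.

The operator $T_c$ fixes constants and has eigenvalues $c,c^2,\dots$ on their orthogonal complement. Hence
$$0\preceq T_c\preceq c\,{\rm Id}+(1-c)\Pi,$$
where $\Pi$ is projection onto the constants. Taking tensor products, we bound the inner product above by
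$$\mathbb E_I\,\big\|\mathbb E[f\mid\text{columns in }I]\big\|_{L^2}^2, \tag{6.3}$$
where the random set $I$ contains each $i$ independently with probability $c_i$.

Suppose that $|I|\le(1-\delta)d$. Since $0\le f\le Y$, Lemmas 4.1(i) and 4.2(a) bound the squared norm in (6.3) by $\rho_{|I|,d}\le e^{t^2/\delta^2}+o(1)$, uniformly in $I$. By Lemma 6.1(ii) and Chernoff's inequality, the event $|I|>(1-\delta)d$ has probability at most $e^{-d/192}$. Including the exceptional pairs, we obtain
$$\mathbb EZ^2\le e^{t^2/\delta^2}+o(1)+e^{\beta dt}\big(e^{-d/192}+2(0.9)^\ell\big)\le1+\eta/10+o(1).$$
For $d\ge d_0(\eta)$, Chebyshev's inequality gives
$$\mathbb P(Z<1/2)\le\eta/2. \tag{6.4}$$

It remains to convert this into a bound on $\tau$. Fix $J$, write $Q=Q_J$, and let $A_J^+$ be the pseudoinverse of $A_J$. If $GQ$ is invertible, the unique $z\in\ker G$ with $A_Jz=y$ is
$$z=A_J^+y-Q(GQ)^{-1}GA_J^+y .$$
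Since $A$ is an isometry, (2.1) gives
$$\|U_J^{-1}\|\le\|A_J^+\|+\|(GQ)^{-1}GA_J^+\|.$$
The range of $A_J^+$ is $\mathcal K_J^\perp$, so $GA_J^+$ is independent of $GQ$. Moreover $\|A_J^+\|_F^2={\rm tr}M_J$ and $\|A_J^+\|^2=\|M_J\|$.

Under the measure tilted by $Y(GQ)$, Lemma 4.3(i) gives $\|(GQ)^{-1}\|^2\le1/t$ and $\mathbb E\|(GQ)^{-1}\|_F^2\le4\sqrt d/t$. Applying (G4) conditionally on $GQ$, and then Lemma 6.1(i), we find that
$$\mathbb E\big[Y(GQ)\,\|U_J^{-1}\|\big]\le\sqrt b+\sqrt2\left(\sqrt{b/t}+\Big(\frac{4\sqrt d}{t}\cdot b\sqrt{2/d}\Big)^{1/2}\right)\le6\sqrt{b/t}.$$
Averaging over $J$ shows that $\mathbb E[Z\sqrt{\tau(W)}]\le6\sqrt{b/t}$. By Markov's inequality and (6.4), with probability at least $1-\eta$,
$$\sqrt{\tau(W)}\le\frac{24}{\eta}\sqrt{b/t}.$$
Since $b=8pm/d$ and $t$ depends only on $\eta$, the theorem follows. ∎

## 7. Proof of the width-length inequality: Theorem 3.5

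Say that $x$ *conforms to* $y$ if $x_jy_j>0$ whenever $x_j\ne0$. For $y\in\mathcal A$, the points of $\mathcal A$ conforming to $y$ form a pointed polyhedron whose vertices are basic. Hence $y$ is a convex combination of basic points conforming to $y$, plus a recession vector that also conforms to $y$. In particular, any weighted $\ell_1$ seminorm attains its minimum over $\mathcal A$ at a basic point. The same remarks apply to $\mathcal A^*$.

If the second minimum in the theorem is zero, there is nothing to prove. After rescaling $l$, we may therefore assume that
$$\sum_jl_j|c_j|^q\ge1\quad\text{for every basic }c\in\mathcal A^*,\text{ with equality for some such }c. \tag{7.1}$$

Consider the following finite game. The first player chooses a basic point $x\in\mathcal A$, and the second chooses an index $j$. The first player wishes to minimize $|x_j|$, and the second wishes to maximize $|x_j|^q-l_j$. By Nash's theorem [13], there is an equilibrium in mixed strategies $(\pi,D)$. Put
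$$\varphi_j=\mathbb E_{x\sim\pi}|x_j|^q .$$

We claim that $\varphi_j\le l_j$ for every $j$. Suppose not. Since $D$ is a best response, we then have $\varphi_j>l_j\geq0$ for every $j$ in the support of $D$. Since $\pi$ is a best response, every $x$ in its support minimizes $\sum_jD_j|x_j|$ over the basic points, and hence over $\mathcal A$. The minimum value $\kappa$ is positive, because $\varphi_j>0$ on the support of $D$.

The linear functional on ${\rm span}\,\mathcal A$ that equals 1 on $\mathcal A$ is dominated by the seminorm $\kappa^{-1}\sum_jD_j|x_j|$. By the Hahn–Banach theorem, there is a point $c\in\mathcal A^*$ with $|c_j|\le D_j/\kappa$ for all $j$. For every $x$ in the support of $\pi$,
$$1=\sum_jc_jx_j\le\kappa^{-1}\sum_jD_j|x_j|=1 .$$
Equality forces $c_jx_j\ge0$ for all $j$.

Choose a basic point $c'\in\mathcal A^*$ conforming to $c$. It is nonzero, and its support lies in that of $D$. For every $x$ in the support of $\pi$, the numbers $c'_jx_j$ are nonnegative and sum to 1, so $\sum_j|c'_jx_j|^q\le1$. Consequently
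$$\sum_jl_j|c'_j|^q<\sum_j\varphi_j|c'_j|^q=\mathbb E_{x\sim\pi}\sum_j|c'_jx_j|^q\le1,$$
which contradicts (7.1). This proves the claim. Finally,
$$\min_{x\ {\rm basic}}\sum_jw_j|x_j|^q\le\sum_jw_j\varphi_j\le\sum_jw_jl_j .\qquad∎$$

## References

[1] H. Avron, C. Boutsidis, Faster subset selection for matrices and applications, *SIAM J. Matrix Anal. Appl.* 34 (2013) 1464–1499.

[2] Z. Bai, J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd edition, Springer, 2010.

[3] F. R. de Hoog, R. M. M. Mattheij, Subset selection for matrices, *Linear Algebra Appl.* 422 (2007) 349–359.

[4] A. Deshpande, L. Rademacher, S. Vempala, G. Wang, Matrix approximation and projective clustering via volume sampling, *Theory Comput.* 2 (2006) 225–247.

[5] R. J. Duffin, The extremal length of a network, *J. Math. Anal. Appl.* 5 (1962) 200–215.

[6] A. Edelman, Eigenvalues and condition numbers of random matrices, *SIAM J. Matrix Anal. Appl.* 9 (1988) 543–560.

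[7] P. J. Forrester, *Log-Gases and Random Matrices*, Princeton University Press, 2010.

[8] S. A. Goreinov, E. E. Tyrtyshnikov, N. L. Zamarashkin, A theory of pseudoskeleton approximations, *Linear Algebra Appl.* 261 (1997) 1–21.

[9] D. Groisser, S. Jung, A. Schwartzman, Uniqueness questions in a scaling-rotation geometry on the space of symmetric positive-definite matrices, arXiv:1702.03237.

[10] N. Halko, P.-G. Martinsson, J. A. Tropp, Finding structure with randomness, *SIAM Rev.* 53 (2011) 217–288.

[11] A. Lehman, On the width-length inequality, *Math. Programming* 17 (1979) 403–417.

[12] R. J. Muirhead, *Aspects of Multivariate Statistical Theory*, Wiley, 1982.

[13] J. Nash, Non-cooperative games, *Ann. of Math.* 54 (1951) 286–295.

[14] Y. Nesterenko, Submatrices with the best-bounded inverses: revisiting the hypothesis, arXiv:2303.07492.

[15] Y. Nesterenko, About subspaces the most deviating from the coordinate ones, arXiv:2511.02387.

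[16] *Open Problems in Numerical Linear Algebra*, Problem RA-18, github.com/ajt60gaibb/OpenProblemsInNLA, as reported in [20].

[17] R. W. Robinson, N. C. Wormald, Almost all regular graphs are Hamiltonian, *Random Structures Algorithms* 5 (1994) 363–374.

[18] R. Sengupta, M. Pautov, On the submatrices with the best-bounded inverses, arXiv:2604.05944.

[19] Y. Shmalo, Extreme least singular values of Gaussian row submatrices and a phase retrieval stability problem, arXiv:2607.06249.

[20] B. Sun, Selecting $2\times2$ submatrices with optimally bounded inverses, arXiv:2611.34506.

[21] R. Vershynin, *High-Dimensional Probability*, Cambridge University Press, 2018.
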